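\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\IR}{IR}
\newcommand{\arr}{\xrightarrow{\text{ind}}}

\begin{document}

\title{The Induced Ramsey Number of a Fixed Graph\\ versus a Large Star}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The induced Ramsey number $\IR(H,G)$ is the least order of a graph in which every red/blue edge-coloring produces a red induced $H$ or a blue induced $G$. We prove that every fixed graph $H$ of chromatic number $r\geq 2$ satisfies
$$\IR(H,K_{1,n})=\binom r2 n+O(n^{1-\beta})$$
for some $\beta=\beta(H)>0$. This closes the gap between the bounds $(r-1)n$ and $(r-1)^2n+o(n)$ of Axenovich and Gorgol.

Among graphs without isolated vertices, the error term is bounded precisely for the books $K_{r-1}\vee\overline{K_t}$, and for these we find the exact value when $n$ is large. For all other such graphs it is at least $c\sqrt n$, which is best possible for every $r$. We also find the order of the error term for $2K_2$ and $P_4$.
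\end{abstract}

\section{Introduction}

The notation $F\arr(H,G)$ means that every red/blue coloring of $E(F)$ yields an induced copy of $H$ with all edges red or an induced copy of $G$ with all edges blue. The least order of such an $F$ is the \emph{induced Ramsey number} $\IR(H,G)$. It is finite by theorems of Deuber \cite{D}, Erd\H{o}s, Hajnal, and P\'osa \cite{EHP}, and R\"odl \cite{R}. Recent general upper bounds can be found in \cite{ACFK,ACDFM,N}.

We study $\IR(H,K_{1,n})$ for fixed $H$ and large $n$. Gorgol \cite{G1} determined it for cliques. For an arbitrary $H$ of chromatic number $r$, the best bounds that we know of are those of Axenovich and Gorgol \cite{AG}:
$$(r-1)n\leq \IR(H,K_{1,n})\leq (r-1)^2n+o(n).$$
They agree asymptotically only for $r=2$. We show that the right coefficient is always $\binom r2$. Thus a graph of large girth behaves, to first order, like the clique of the same chromatic number.

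Write $\vee$ for the join of two graphs. For $r\geq2$ and $t\geq1$, the graph $B_{r,t}=K_{r-1}\vee\overline{K_t}$ is called a \emph{book}. In particular $B_{r,1}=K_r$ and $B_{2,t}=K_{1,t}$.

\begin{theorem}\label{lower}
For every $r\geq2$ there are $c>0$ and $n_0$ such that the following holds for all $n\geq n_0$ and all graphs $H$ of chromatic number $r$ without isolated vertices.
\begin{enumerate}
\item[(i)] If $H$ is not a book, then $\IR(H,K_{1,n})\geq\binom r2n+c\sqrt n$.
\item[(ii)] If $H=B_{r,t}$ and $t\leq c\sqrt n$, then $\IR(H,K_{1,n})=\binom r2(n-1)+r+t-1$.
\end{enumerate}
\end{theorem}

So, for large $n$, the clique is the unique minimizer among these graphs. Excluding isolated vertices loses little, since adding one to $H$ increases $\IR(H,K_{1,n})$ by $0$ or $1$.

\begin{theorem}\label{general}
For every graph $H$ of chromatic number $r\geq2$ there is $\beta>0$ such that, for all sufficiently large $n$,
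$$\binom r2(n-1)+r\leq\IR(H,K_{1,n})\leq\binom r2n+r\lceil n^{1-\beta}\rceil .$$
\end{theorem}

Our last result concerns the second term for particular graphs. Let $K_r(t)$ be the complete $r$-partite graph with parts of size $t$.

\begin{theorem}\label{special}
Fix $r\geq2$ and $t\geq s\geq2$.
\begin{enumerate}
\item[(i)] $\IR(2K_2,K_{1,n})=n+\Theta(\sqrt{n\log n})$ and $\IR(P_4,K_{1,n})=n+\Theta(n^{2/3}\log^{1/3}n)$.
\item[(ii)] $\IR(K_{r-2}\vee K_{s,t},K_{1,n})\leq\binom r2n+O(n^{1-1/s})$.
\item[(iii)] If $s\geq3$ and $t>(s-1)!$, then $\IR(K_{s,t},K_{1,n})=n+\Theta(n^{1-1/s})$ and $\IR(K_r(t),K_{1,n})\geq\binom r2n+\Omega(n^{1-1/s})$.
\end{enumerate}
\end{theorem}

For each $r$, part (ii) with $s=2$ shows that $\sqrt n$ is the correct order in Theorem~\ref{lower}(i), and part (iii) shows that $\beta$ in Theorem~\ref{general} cannot be chosen independently of $H$. We do not determine the order of the second term for every $H$, and we have not optimized $\beta$.

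Section~\ref{basic} recalls earlier results and records two simple lemmas. The three theorems are proved in Section~\ref{proofs}. Throughout, $m=n-1$, the integer $n$ is sufficiently large, and logarithms are natural. We use the standard inequalities of Chernoff, Hoeffding, and McDiarmid; see \cite{JLR}.

\section{Known results and general bounds}\label{basic}

\subsection{Cliques and bipartite graphs}

Gorgol \cite{G1} proved that $\IR(K_r,K_{1,n})=\binom r2(n-1)+r$ for all $n$. She showed in \cite{G2} that this is a lower bound for every $H$ containing $K_r$. Her argument removes a union of $n-1$ cliques and applies induction, and we borrow this device more than once.

The case $r=2$ of Theorem~\ref{lower} is in \cite{AG}. That paper also bounds $\IR(H,K_{1,n})-n$ by $O(n\log^{-1/4}n)$ for $H\in\{2K_2,P_4\}$ and by $O(n^{1-1/(2t)})$ for $H=K_{t,t}$. Theorem~\ref{special} improves all three estimates. The opposite regime, in which the star is the smaller graph, is considered for fans by Zhong, Kashima, Mao, and Zhao \cite{ZKMZ}.

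\subsection{General bounds}

\begin{lemma}\label{books}
For all $r\geq2$ and $t\geq1$, we have $\IR(B_{r,t},K_{1,n})\leq\binom r2m+r+t-1$.
\end{lemma}

\begin{proof}
Take the complete multipartite graph with parts $V_0,\dots,V_{r-1}$, where $|V_j|=jm+1$ for $j\leq r-2$ and $|V_{r-1}|=(r-1)m+t$. If there is no blue induced $K_{1,n}$, every vertex has at most $m$ blue neighbors in each part. So we can successively choose $v_j\in V_j$, $0\leq j\leq r-2$, forming a red clique. This clique has at least $t$ common red neighbors in $V_{r-1}$.
\end{proof}

Call a red/blue coloring of a graph $G$ \emph{admissible} if it has no blue induced $K_{1,n}$. A vertex set is \emph{red} if it spans no blue edge. We say that $G$ is \emph{$k$-forcing} if every admissible coloring has a red set $S$ with $\chi(G[S])>k$. If $G\arr(H,K_{1,n})$, then $G$ is $(\chi(H)-1)$-forcing.

A set $W$ is \emph{star-free} if $G[W]$ has no induced $K_{1,n}$. This is the case if $G[W]$ has maximum degree at most $m$ or independence number at most $m$.

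\begin{lemma}\label{remove}
Let $k\geq1$ and let $G$ be $k$-forcing. If $W$ is star-free, then $G-W$ is $(k-1)$-forcing. In particular, $V(G)$ has no partition into $k$ star-free sets.
\end{lemma}

\begin{proof}
Extend an admissible coloring of $G-W$ by coloring the edges inside $W$ blue and the edges leaving $W$ red. The extension is admissible, and each red set meets $W$ in an independent set. This proves the first claim. The second follows because the graph with no vertices is not $0$-forcing.
\end{proof}

\section{Proofs of the main results}\label{proofs}

\subsection{Proof of Theorem \ref{lower}}

We shall prove that a $k$-forcing graph on about $\binom{k+1}2m$ vertices is close to the complete multipartite graph with parts of sizes $m,2m,\dots,km$, and we shall describe two colorings of such graphs. In this subsection implicit constants depend only on $k$, and $q$ and $s$ are positive integers.

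The first lemma finds the largest part. Its proof combines the container algorithm of Kleitman and Winston \cite{KW} with a sampling argument of the kind used for packing bounds in \cite{Du}.

\begin{lemma}\label{split}
Let $k\geq1$ and $q\leq\sqrt n$. Let $G$ have $N\leq Kn$ vertices, where $K=(k+1)^2$. Suppose that every star-free set has at most $km+q$ vertices. Then either $\alpha(G)\geq km-O(q)$, or $V(G)$ has a partition into $k$ sets of independence number at most $m$.
\end{lemma}

\begin{proof}
Fix an ordering of $V(G)$. Given an independent set $I$, start with $A=V(G)$. While $G[A]$ has a vertex of degree more than $n/10$, consider the first such vertex $v$. If $v\notin I$, delete $v$ from $A$. If $v\in I$, record $v$ and delete its neighbors from $A$. The final set $A$, called a \emph{container}, includes $I$ and induces maximum degree at most $n/10$. It is determined by the recorded vertices, of which there are at most $10K$. Hence there are $n^{O(1)}$ containers.

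Call a container $A$ \emph{large} if $|A|\geq km-n/100$. For such an $A$, let $A^+\supseteq A$ consist of the vertices with at most $n/2$ neighbors in $A$. Adding to $A$ at most $n/4$ vertices of $A^+$ gives a set of maximum degree at most $3n/4$, which is star-free. It follows that
$$|A^+\setminus A|\leq n/50\quad\text{and}\quad |A^+|\leq km+q.$$
If $A'$ is a container with $|A\triangle A'|\leq n/4$, then each vertex of $A'$ has at most $n/10+n/4$ neighbors in $A$, so $A'\subseteq A^+$. Take a maximal family $A_1,\dots,A_M$ of large containers whose pairwise symmetric differences exceed $n/4$. Every large container then lies in some $A_i^+$.

We claim that $M=O(1)$. Sample $\ell=200K^3$ vertices uniformly and independently. Let $\hat A_i$ be the set of vertices $v$ for which at most $0.3\,\ell n/N$ samples lie in $A_i\cap N(v)$. By Chebyshev's inequality, a vertex of $A_i$ is outside $\hat A_i$ with probability at most $7K^2/\ell$. The same bound holds for the probability that a vertex outside $A_i^+$ is in $\hat A_i$. Therefore
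$$\mathbb E|\hat A_i\triangle A_i|\leq n/50+7K^3n/\ell\leq n/16.$$
By Markov's inequality, some sample satisfies $|\hat A_i\triangle A_i|\leq n/8$ for at least $M/2$ indices $i$. The corresponding sets $\hat A_i$ are distinct, and each is determined by which samples lie in $A_i$. Thus $M\leq2^{\ell+1}$.

For each $i$ with $|A_i^+|>km-k2^M$ in turn, try to choose $q+k2^M$ edges inside $A_i^+$, keeping all chosen edges pairwise disjoint. If this fails, then $A_i^+$ becomes independent after deleting $O(q)$ vertices, and $\alpha(G)\geq km-O(q)$. So assume it succeeds. The chosen edges and the remaining single vertices partition $V(G)$ into \emph{cells}. Each $A_i^+$ meets at most $km-k2^M$ cells, and an independent set has at most one vertex in each cell.

The \emph{type} of a cell is the set of indices $i$ such that it meets $A_i^+$. Divide the cells of each type into bundles of size $k$, with at most one smaller bundle. Independently for each bundle, assign its cells to distinct classes among $k$ classes, uniformly at random. Each class receives at most $(km-k2^M)/k+2^M=m$ cells meeting $A_i^+$.

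If a container $A$ is not large, the number of cells meeting $A$ in a given class is a sum of at most $Kn$ independent indicators, with mean at most $m-n/(100k)$. It exceeds $m$ with probability $e^{-\Omega(n)}$. By the union bound, there is an assignment in which every container meets at most $m$ cells of each class. The classes then have independence number at most $m$.
\end{proof}

A \emph{$(k,s)$-layering} of $G$ is a partition $V_0,V_1,\dots,V_k$ of $V(G)$ with the following properties.
\begin{itemize}
\item $|V_0|\leq s$, and for $1\leq j\leq k$ the \emph{layer} $V_j$ is independent and $\big||V_j|-jm\big|\leq s$.
\item All but at most $s$ vertices of $V_1\cup\dots\cup V_k$ are \emph{tame}. Here $v\in V_j$ is tame if it has at most $s$ non-neighbors in $V_{j+1}\cup\dots\cup V_k$.
\end{itemize}
If $k\geq1$ and $I$ is an independent set, then
\begin{equation}\label{onelayer}
|I\setminus V_j|\leq3s\quad\text{for some }j\geq1.
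\end{equation}
To see this, take the lowest layer in which $I$ has a tame vertex. If there is none, then $|I|\leq2s$.

In the next two lemmas, $k\geq1$, the graph $G$ has a $(k,s)$-layering $V_0,\dots,V_k$, and $s\leq c\sqrt n$ for a sufficiently small $c=c(k)>0$. Each quantity of size $O(s^2)$ is therefore a small fraction of $n$.

\begin{lemma}\label{colorA}
There is an admissible coloring of $G$ in which every red set $S$ with $\chi(G[S])>k$ has the following properties.
\begin{enumerate}
\item[(a)] Apart from isolated vertices, $G[S]$ is a complete $(k+1)$-partite graph.
\item[(b)] Some vertex of $S\cap V_0$ has at most $D=(3k+1)s$ non-neighbors in $V_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $x\in V_0$, let $j(x)$ be the least $j\geq1$ such that $x$ has more than $D$ non-neighbors in $V_j$, and let $j(x)=k+1$ if there is no such $j$. Let $Z(x)$ be the set of non-neighbors of $x$ in the layers $V_j$ with $1\leq j<j(x)$. Put
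$$Z=\bigcup_{x\in V_0}Z(x),\qquad Y=\{x\in V_0:j(x)=1\},\qquad J(x)=Z(x)\cup Y.$$

Let $L_0(x)=\{x\}$. For $1\leq j<j(x)$, choose a set $L_j(x)\subseteq V_j\setminus Z$ of $s+k(3s+D)$ tame vertices. We require all these sets to be pairwise disjoint, and $L_j(x)$ to be completely joined to $L_i(x)$ for $i<j$. This can be done greedily in increasing order of $j$, since only $O(s^2)$ vertices are forbidden at any time. Let $L(x)=\bigcup_{0\leq j<j(x)}L_j(x)$.

For $1\leq j\leq\min\{j(x),k\}$ we next choose disjoint \emph{blocks} $B_{0,j}(x),\dots,B_{j-1,j}(x)$ in $V_j$. In every case, $B_{0,j}(x)$ contains the $O(s^2)$ vertices of $V_j$ that have a non-neighbor in $L_1(x)\cup\dots\cup L_{j-1}(x)$.
\begin{itemize}
\item If $j<j(x)$, the blocks partition $V_j\setminus L_j(x)$ and have size at most $m-3s-D$ each.
\item If $j=j(x)$, the blocks partition $V_j$, those with $i\geq1$ have size $m-3s$, and $B_{0,j}(x)$ contains $D$ non-neighbors of $x$. Then $x$ has at most $m+(3j-2)s-D\leq m-3s$ neighbors in $B_{0,j}(x)$.
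\end{itemize}
Color the following edges blue, for all $x\in V_0$, and color all other edges red:
\begin{enumerate}
\item the edges inside $V_0$;
\item the edges between $L_i(x)$ and $B_{i,j}(x)$, for $0\leq i<j\leq\min\{j(x),k\}$;
\item the edges with one end in $J(x)$ and the other in $J(x)\cup L(x)$.
\end{enumerate}

By \eqref{onelayer}, the coloring is admissible if each vertex $v$ has at most $m-3s$ blue neighbors in each layer $V_j$. These neighbors lie in the set $Z\cup\bigcup_xL(x)$ of size $O(s^2)$, unless $v\in L_i(x)$ with $i<j\leq j(x)$. In that case $x$ is unique and the blue neighbors lie in $B_{i,j}(x)\cup(Z(x)\cap V_j)$. The set $Z(x)\cap V_j$ has at most $D$ vertices, and it is empty if $j=j(x)$. So the required bound follows from the choice of the blocks.

Now let $S$ be red with $\chi(G[S])>k$, and put $S_j=S\cap(V_0\cup\dots\cup V_j)$. Each of $S\cap V_0,\dots,S\cap V_k$ is independent, so
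\begin{equation}\label{chi}
\chi(G[S_j])=j+1\quad\text{for }0\leq j\leq k.
\end{equation}
In particular, $S$ spans an edge $xy$ with $x\in V_0$ and $y\in V_1$. This edge is red, so $j(x)\geq2$ and $y\in L_1(x)$. Every other $x'\in V_0\setminus Y$ is adjacent to $y$, as $y\notin Z$, and the edge $x'y$ is blue, as $y\in B_{0,1}(x')$. Hence $S_0\subseteq\{x\}\cup Y$.

We prove by induction on $j=0,\dots,k$ that
$$j<j(x),\qquad S_j\subseteq L(x)\cup J(x),\qquad S\cap L_j(x)\neq\emptyset.$$
By rule 3, these statements imply that $G[S_j]$ consists of isolated vertices and a complete multipartite graph with parts $S\cap L_0(x),\dots,S\cap L_j(x)$.

The case $j=0$ is done, so let $j\geq1$. For $1\leq i<j$, the set $S$ meets $L_i(x)$, which is completely joined in blue to $B_{i,j}(x)$. So $S$ avoids these blocks. Also, $S$ contains no neighbor of $x$ in $B_{0,j}(x)$.

Suppose that $j=j(x)$. Then $\{x\}\cup(S\cap V_j)$ is independent. Since $j\geq2$, the description of $G[S_{j-1}]$ shows that $S_{j-1}\setminus\{x\}$ is $(j-1)$-colorable. This contradicts \eqref{chi}. Therefore $j<j(x)$ and $S\cap V_j\subseteq L_j(x)\cup Z(x)$. The vertices of $S_j\cap Z(x)$ are isolated in $G[S_j]$, so \eqref{chi} forces $S$ to meet $L_j(x)$. This completes the induction, and the case $j=k$ gives (a) and (b).
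\end{proof}

The second coloring deals with complete multipartite graphs, and it involves no loss in the number of vertices.

\begin{lemma}\label{colorB}
There is an admissible coloring of $G$ in which every red induced complete $(k+1)$-partite graph is a book $B_{k+1,t}$ with $|V(G)|\geq\binom{k+1}2m+k+t$.
\end{lemma}

\begin{proof}
Say that a vertex is \emph{sparse to} a layer if it has at most $n/4$ neighbors there. Each vertex of a layer is sparse to that layer. Let $E$ consist of $V_0$ and all vertices that are sparse to at least two layers. A tame vertex is not sparse to a higher layer. There are $O(sn)$ non-edges from tame vertices to higher layers, and a vertex that is sparse to a lower layer accounts for at least $n/2$ of them. Hence $|E|=O(s)$.

Put a vertex in $X_j$ if $V_j$ is the highest layer to which it is sparse, and in $X_0$ if there is no such layer. Then $X_j\setminus E=V_j\setminus E$ for all $j$. Write $|X_j|=jm+e_j$, and note that $|e_j|=O(s)$.

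For $j\geq1$, partition $X_j$ into blocks $B_{0,j},\dots,B_{j-1,j}$ such that all but the last have size $m$, and the last contains $X_j\cap E$. Choosing the partition at random, we can ensure that each vertex not sparse to $V_j$ has at least $n/(8k)$ neighbors in every block.

Let $g=\max_je_j$. Let $L_0=X_0$, regarded as one \emph{group}. For $j\geq1$, let $L_j\subseteq B_{j-1,j}$ be the union of $g$ disjoint groups, numbered $1,\dots,g$, each of size $\max\{e_j,0\}$. Within each group, give the vertices distinct labels from $\{1,\dots,g\}$. For $y\in L_{j-1}$, let $T(y)$ be the group of $L_j$ whose number is the label of $y$.

Color blue all edges inside the sets $X_j$. For $i<j$, also color blue the edges between $L_i$ and $B_{i,j}$, except those joining a vertex $y$ to $T(y)$. Color the other edges red.

Suppose that $v\in X_i$ has an independent set $I$ of $n$ blue neighbors. At most $n/4+O(s^2)\leq n/2$ blue neighbors of $v$ lie in $X_0\cup\dots\cup X_i$. By \eqref{onelayer}, all but $O(s)$ vertices of $I$ therefore lie in one $X_j$ with $j>i$. So $v\in L_i$, and $I$ contains all but $O(s)$ vertices of $B_{i,j}$. By construction $v$ has at most $m$ blue neighbors in $X_j$, so there is a vertex $w\in I\setminus X_j$. It has only $O(s)$ neighbors in $B_{i,j}$, and hence is sparse to $V_j$. Thus $w\in X_l\cap E\subseteq B_{l-1,l}$ for some $l>j$. But $l-1>i$, so $vw$ is not blue. This contradiction shows that the coloring is admissible.

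Let a red set $S$ induce a complete $(k+1)$-partite graph. The $k+1$ sets $S\cap X_j$ are independent, so they are its parts. We claim that each $S\cap X_j$ lies in a single group of $L_j$. This is clear for $j=0$. If it holds for smaller indices, a vertex of $S\cap X_j$ has a red neighbor in each of $L_0,\dots,L_{j-2}$, so it lies in $B_{j-1,j}$. It must then belong to $T(y)$ for every $y\in S\cap X_{j-1}$, which proves the claim.

Distinct vertices of one group have disjoint sets $T(y)$. So the argument also gives $|S\cap X_j|=1$ for all $j<k$. Hence $G[S]=B_{k+1,t}$, where $t=|S\cap X_k|\leq e_k$, and $e_j\geq1$ for all $j<k$. Finally,
\[|V(G)|=\binom{k+1}2m+\sum_{j=0}^ke_j\geq\binom{k+1}2m+k+t.\qedhere\]
\end{proof}

We can now prove the structural statement.

\begin{lemma}\label{structure}
For every $k\geq0$ there is $c>0$ such that, for $q\leq c\sqrt n$, every $k$-forcing graph $G$ on at most $\binom{k+1}2m+q$ vertices has a $(k,O(q))$-layering.
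\end{lemma}

\begin{proof}
We use induction on $k$. For $k=0$ take $V_0=V(G)$. Let $k\geq1$, and take $c$ small enough for the boundedly many applications below of the induction hypothesis and of Lemmas~\ref{split} and~\ref{colorA}.

The induction hypothesis with $q=1$ shows that a $(k-1)$-forcing graph has at least $\binom k2m-O(1)$ vertices. By Lemma~\ref{remove}, every star-free set in $G$ thus has at most $km+O(q)$ vertices. Lemmas~\ref{remove} and~\ref{split} now give an independent set $V_k$ of size $km\pm O(q)$. The graph $G-V_k$ is $(k-1)$-forcing, so it has a $(k-1,s)$-layering $V_0,\dots,V_{k-1}$ with $s=O(q)$. This settles $k=1$, so assume $k\geq2$.

Write $P\triangleright Q$ if all but $O(q)$ vertices of $P$ have $O(q)$ non-neighbors in $Q$. This relation survives changing $P$ or $Q$ by $O(q)$ vertices, and taking the union of boundedly many sets on either side. It remains to show that $V_j\triangleright V_k$ for $1\leq j<k$.

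A \emph{transversal clique} is a clique with one vertex in each of $V_1,\dots,V_k$. A \emph{column} is a union of at most $m$, and at least $m-O(q)$, disjoint transversal cliques. Columns are star-free.

\medskip\noindent\emph{Step 1. There is a column.}
Take a maximal family of at most $m$ disjoint transversal cliques. Let $B$ be its union and $m-d$ its size, and suppose that $d>0$. Let $R$ consist of $V_0$ and the vertices that are not tame in the layering of $G-V_k$. Put $V_j'=V_j\setminus(B\cup R)$.

Each $w\in V_k'$ has at most $ks$ neighbors in some $V_j'$ with $1\leq j<k$. Otherwise we could extend $w$ to another transversal clique by choosing vertices in $V_1',\dots,V_{k-1}'$ in this order. Add each $w$ to such a set $V_j'$. The resulting $k-1$ sets together span at most $ks|V_k|$ edges, each with exactly one end outside $V_k$. So they become star-free after we delete a set $R'$ of at most $ks|V_k|/n=O(q)$ vertices of degree at least $n$.

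By Lemma~\ref{remove}, the remaining set $B\cup R\cup R'$ is not star-free. Its independence number is at most $m-d+|R|+|R'|$, so $d=O(q)$.

\medskip\noindent\emph{Step 2. If $B$ is a column and $2\leq j<k$, then $V_j\setminus B\triangleright V_k\setminus B$.}
The graph $G-B$ is $(k-1)$-forcing and has $\binom k2m+O(q)$ vertices. Hence it has a $(k-1,O(q))$-layering $U_0,\dots,U_{k-1}$. For $2\leq i\leq k$, the set $V_i\setminus B$ is independent and has size $(i-1)m\pm O(q)$. By \eqref{onelayer}, all but $O(q)$ of its vertices lie in one layer. Comparing sizes for $i=k,k-1,\dots,2$ in turn, we find that $V_i\setminus B$ and $U_{i-1}$ differ by $O(q)$ vertices. The claim follows.

\medskip\noindent\emph{Step 3. If $B$ is a column, then $V_1\triangleright V_k\setminus B$.}
Let $X=V_0\cup(V_1\setminus B)$ and $p=|X|=O(q)$. Form $W$ from $B$ by removing any $p$ of its cliques and adding $X$. Then $W$ is covered by at most $m$ cliques, so $G-W$ is $(k-1)$-forcing. By Step 2, the sets
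$$V_1\setminus W,\quad V_2\setminus W,\quad\dots,\quad V_k\setminus W$$
form a $(k-1,s')$-layering of $G-W$, where $s'=O(q)$ does not depend on the cliques removed. Its part of index $0$ consists of the $p$ vertices of $V_1$ in these cliques.

By Lemma~\ref{colorA}(b), one of these $p$ vertices has at most $(3k-2)s'$ non-neighbors in $V_k\setminus W\supseteq V_k\setminus B$. The cliques were arbitrary, so fewer than $p$ vertices of $V_1\cap B$ violate this bound. Since $|V_1\setminus B|=O(q)$, the claim follows.

\medskip\noindent\emph{Step 4. Varying the column.}
Let $B$ be a column. Put $P_1=V_1$, and for $2\leq j\leq k$ take any $P_j\subseteq V_j\setminus B$ with $m-O(q)\leq|P_j|\leq m$. By Steps 2 and 3 and the layering of $G-V_k$, we have $P_i\triangleright P_j$ for all $i<j$. Choosing cliques greedily, each from the lowest layer upwards, we find a column $B'\subseteq P_1\cup\dots\cup P_k$. The sets $V_k\setminus B$ and $V_k\setminus B'$ cover $V_k$, so Step 3 gives $V_1\triangleright V_k$.

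Now let $2\leq j<k$. As $k\geq3$, there are two disjoint choices of $P_k$. They give columns $B'$ and $B''$ that avoid $V_j\cap B$ and have no common vertex in $V_k$. Applying Step 2 to both yields $V_j\cap B\triangleright V_k$. This holds for every column $B$. By varying $P_j$, we can cover all but $O(q)$ vertices of $V_j$ with $j$ columns. Therefore $V_j\triangleright V_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Let $k=r-1$ and $q=\lfloor c_0\sqrt n\rfloor$, where $c_0=c_0(r)>0$ is small. Suppose that $G\arr(H,K_{1,n})$ and $|V(G)|\leq\binom r2m+q$. Then $G$ is $k$-forcing, so it has a $(k,O(q))$-layering by Lemma~\ref{structure}.

The coloring of Lemma~\ref{colorA} contains a red induced $H$. Since $H$ has no isolated vertices, it is complete $r$-partite. The coloring of Lemma~\ref{colorB} also contains a red induced $H$. Hence $H=B_{r,t}$ for some $t$, and $|V(G)|\geq\binom r2m+r+t-1$. Together with Lemma~\ref{books}, this proves the theorem with $c=c_0/2$.
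\end{proof}

\subsection{Proof of Theorem \ref{general}}

As in \cite{AG}, the host is a random multipartite graph with few missing edges. We give its parts unequal sizes, as in Lemma~\ref{books}. In place of the Regularity Lemma we use two standard counting arguments: the convexity argument for blow-ups that goes back to Erd\H{o}s \cite{E}, and the edge-by-edge proof of the counting lemma (see, e.g., \cite{CFZ}).

\begin{proof}[Proof of Theorem \ref{general}]
The lower bound follows from Theorem~\ref{lower}, applied to $H$ with its isolated vertices deleted.

For the upper bound, let $k=r-1$ and fix a proper coloring of $H$ with classes $H_0,\dots,H_k$. Let $P=\prod_j|H_j|$, and let $e$ be the number of non-adjacent pairs of vertices in different classes. Set
$$\beta=\frac1{2(e+kP+3)},\qquad d=\lceil n^{1-\beta}\rceil,\qquad\delta=\frac dn,\qquad p=\frac{\delta}{4kr}.$$
Take independent sets $V_0,\dots,V_k$ with $|V_j|=jn+d$. They have $N=\binom r2n+rd$ vertices in total. Join each pair of vertices in different parts independently with probability $1-p$. With high probability the resulting graph $G$ has the following properties.
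\begin{enumerate}
\item[(A)] Every vertex has at most $d/(2k)$ non-neighbors in each other part.
\item[(B)] For all $i\neq j$, $A\subseteq V_i$ and $B\subseteq V_j$, the number of non-edges between $A$ and $B$ is within $N^{3/2}$ of $p|A||B|$.
\end{enumerate}
Indeed, (A) follows from Chernoff's inequality, since the expected number is at most $d/(4k)$. For (B), each of the at most $3^N$ pairs $(A,B)$ fails with probability at most $2e^{-8N}$ by Hoeffding's inequality.

Fix such a $G$ and an admissible coloring. Each vertex has at most $m$ blue neighbors in each part. By (A), any $v_0\in V_0,\dots,v_{j-1}\in V_{j-1}$ have at least
$$jn+d-j\left(m+\frac d{2k}\right)\geq\frac d2$$
common red neighbors in $V_j$. So a uniformly random element of $V_0\times\dots\times V_k$ is a red clique with probability at least $\rho=(\delta/(2r))^k$.

Map each $u\in H_j$ to a uniformly random vertex $\phi(u)\in V_j$, independently. Let $f$ be the indicator of red cliques. Applying Jensen's inequality to one coordinate at a time gives
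$$\mathbb E\prod_{(u_0,\dots,u_k)\in H_0\times\dots\times H_k}f(\phi(u_0),\dots,\phi(u_k))\geq(\mathbb Ef)^P\geq\rho^P.$$
In particular, if $X$ is the indicator that $\phi$ maps every edge of $H$ to a red edge, then $\mathbb EX\geq\rho^P$.

For each of the $e$ non-adjacent pairs $uv$ in different classes, let $Y_{uv}$ indicate that $\phi(u)\phi(v)$ is a non-edge. In $\mathbb E\big[X\prod Y_{uv}\big]$, replace the factors $Y_{uv}$ by $p$ one at a time. When $Y_{uv}$ is replaced, condition on the images of all vertices other than $u$ and $v$. The product of the other factors then has the form $\lambda\,\mathbf 1_A(\phi(u))\mathbf 1_B(\phi(v))$ with $0\leq\lambda\leq1$. By (B), each replacement changes the expectation by at most $N^{3/2}/d^2$. Moreover, $\phi$ fails to be injective with probability at most $|V(H)|^2/d$.

Consequently, $\phi$ is an isomorphism onto a red induced subgraph with probability at least
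$$p^e\rho^P-\frac{eN^{3/2}}{d^2}-\frac{|V(H)|^2}{d}=\Omega(\delta^{e+kP})-O(n^{-1/2}\delta^{-2}).$$
This is positive for large $n$, because $n^{-1/2}\leq\delta^{e+kP+3}$ and $\delta\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{special}}

\begin{lemma}\label{smallupper}
We have $\IR(2K_2,K_{1,n})\leq n+O(\sqrt{n\log n})$ and $\IR(P_4,K_{1,n})\leq n+O(n^{2/3}\log^{1/3}n)$.
\end{lemma}

\begin{proof}
Let $q=\lceil5\sqrt{n\log n}\,\rceil$ for $2K_2$ and $q=\lceil3(n^2\log n)^{1/3}\rceil$ for $P_4$. Put $a=\lceil10n\log n/q\rceil$. Take parts $X$ and $Y$ of sizes $q$ and $n+2q$, and join each pair in $X\times Y$ independently with probability $1-q/(4n)$. With high probability every $x\in X$ has at least $n+q$ neighbors. The probability that some $a$ vertices of $X$ have $q$ common neighbors is at most $(2n)^{2q}\exp(-aq^2/(4n))=o(1)$. Fix a graph with these degrees and with no such $a$ vertices. In an admissible coloring, each $x\in X$ has a set $R(x)$ of $q$ red neighbors.

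Suppose there is no red induced $2K_2$. Then for all distinct $x,x'\in X$ we have $R(x)\subseteq N(x')$ or $R(x')\subseteq N(x)$. So some $R(x)$ is completely joined to at least $(q-1)/2\geq a$ vertices of $X$, a contradiction.

Suppose there is no red induced $P_4$. Then $R(x)\cap R(x')\neq\emptyset$ implies $R(x)\subseteq N(x')$. Some vertex of $Y$ lies in at least $q^2/(2n)\geq a$ of the sets $R(x)$, which gives the same contradiction.
\end{proof}

The next proof starts in the same way as that of the lower bound in \cite{AG}.

\begin{lemma}\label{smalllower}
For some $c>0$, we have $\IR(2K_2,K_{1,n})\geq n+c\sqrt{n\log n}$ and $\IR(P_4,K_{1,n})\geq n+cn^{2/3}\log^{1/3}n$.
\end{lemma}

\begin{proof}
Let $q$ be the integer part of the relevant second term, with $c$ small, and let $G$ have $n+q$ vertices. We may assume that $G$ has an independent set $Y$ of size $n$, since otherwise we color all edges blue. Let $X$ be the set of vertices of degree at least $n$. Then $X\cap Y=\emptyset$, $|X|\leq q$, and each $x\in X$ has at most $q$ non-neighbors in $Y$. For each $x\in X$ we shall choose a set $R(x)\subseteq Y$ of at least $q$ neighbors, color the edges from $x$ to $R(x)$ red, and color all other edges blue. All blue degrees are then less than $n$.

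For $2K_2$, choose a uniformly random tournament on $X$. Let $R(x)$ consist of the vertices of $Y$ adjacent to $x$ and to all out-neighbors of $x$. There is no red induced $2K_2$. If $d(y)$ is the number of non-neighbors of $y\in Y$ in $X$, then $\sum_yd(y)\leq q^2$. By convexity,
$$\mathbb E|R(x)|=\sum_{y\in Y\cap N(x)}2^{-d(y)}\geq(n-q)2^{-q^2/(n-q)}\geq n^{0.9}.$$
The variable $|R(x)|$ depends on fewer than $q$ orientations, each of which affects it by at most $q$. By McDiarmid's inequality, $|R(x)|<q$ has probability $\exp(-\Omega(n^{1.8}/q^3))=o(1/q)$. So a suitable tournament exists.

For $P_4$, we cover $X$ by vertex-disjoint complete bipartite graphs, each with $q$ vertices in $Y$, and make these red. Then there is no red induced $P_4$. Let $a=\lceil4q^2/n\rceil$. Suppose that $X'\subseteq X$ is still uncovered, with $|X'|=p>0$, and that $Y'\subseteq Y$ is unused, with $|Y'|\geq n/2$. Choose a uniformly random set $A\subseteq X'$ of size $\min\{a,\lceil p/2\rceil\}$.

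A vertex of $Y'$ with $d$ non-neighbors in $X'$ is adjacent to all of $A$ with probability at least $\max\{0,1-2d/p\}^a$. The average of $d$ over $Y'$ is at most $2pq/n$. By convexity, some $A$ has at least $(n/2)(1-4q/n)^a\geq n^{0.9}\geq q$ common neighbors in $Y'$. Use $A$ and $q$ of these neighbors, and repeat. There are at most $q/a+O(\log n)$ rounds. They use at most $n/4+O(q\log n)<n/2$ vertices of $Y$, so the process covers $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{special}]
Part (i) is given by Lemmas~\ref{smallupper} and~\ref{smalllower}.

For (ii), let $q=\lceil Cn^{1-1/s}\rceil$ with $C=C(s,t)$ large. Take the complete $r$-partite graph with $|V_j|=jm+1$ for $j\leq r-3$ and $|V_j|=jm+q$ for $j\in\{r-2,r-1\}$. In an admissible coloring, greedily choose a red clique with one vertex in each of the first $r-2$ parts. Its common red neighborhood contains sets $A\subseteq V_{r-2}$ and $B\subseteq V_{r-1}$ of sizes $q$ and $m+q$. Each vertex of $A$ has at least $q$ red neighbors in $B$. Hence the number $d(w)$ of red neighbors in $A$ of a vertex $w\in B$ is on average at least $q^2/(2n)\geq2s$. As in the K\H{o}v\'ari--S\'os--Tur\'an argument \cite{KST}, convexity gives
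$$\sum_{w\in B}\binom{d(w)}s\geq\frac n{s!}\left(\frac{q^2}{4n}\right)^s>t\binom qs.$$
So some $s$ vertices of $A$ have $t$ common red neighbors in $B$. Together with the clique they form a red induced $K_{r-2}\vee K_{s,t}$.

For (iii), we use the projective norm graphs of Alon, R\'onyai, and Szab\'o \cite{ARS}. For each prime $p$, these give a $K_{s,(s-1)!+1}$-free graph on $p^s-p^{s-1}$ vertices with minimum degree at least $p^{s-1}-2$. Choose $p$ with $2n\leq p^s-p^{s-1}=O(n)$ and pass to a random induced subgraph. For every $N$ with $n\leq N\leq2n$, this yields a $K_{s,t}$-free graph $\Gamma$ on $N$ vertices with minimum degree at least $cn^{1-1/s}$, where $c=c(s)>0$.

Let $N=n+\lfloor cn^{1-1/s}\rfloor$. Color any graph on $V(\Gamma)$ by making an edge red exactly when it belongs to $\Gamma$. There is no red $K_{s,t}$, and all blue degrees are less than $n$. This proves the lower bound for $K_{s,t}$ and for $K_2(t)$. The upper bound for $K_{s,t}$ is part (ii).

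It remains to show that, for $r\geq3$,
$$\IR(K_r(t),K_{1,n})\geq\IR(K_{r-1}(t),K_{1,n})+(r-1)m.$$
We follow Gorgol \cite{G2}. Let $G$ have fewer vertices than the right-hand side, and let $W$ be the union of a maximal family of at most $m$ disjoint copies of $K_{r-1}$. Color the edges inside $W$ blue and the edges leaving $W$ red.

If the family has fewer than $m$ members, color $G-W$ red. The coloring is admissible and has no red $K_r$. Otherwise, give $G-W$ an admissible coloring with no red induced $K_{r-1}(t)$. A red induced $K_r(t)$ in $G$ would meet $W$ within a single part, leaving a red induced $K_{r-1}(t)$ in $G-W$. So there is none, and the inequality follows.
\end{proof}

\end{document}
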